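\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Trees within trees with migration:\\ The gene genealogy determines the population history}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider gene lineages coalescing inside finitely many populations, called demes. Deme sizes and migration rates vary in time, and demes may merge, split or admix at finitely many dates. Only the dated gene genealogy is observed. The number of demes is unknown, and all of them but one may be unsampled. We prove that the law of the genealogy determines the whole population history, up to the names of the demes. No genericity or parametric assumption is needed, and the number of genes required is bounded explicitly in terms of the numbers of demes and dates. More generally, the laws arising from distinct histories are linearly independent. With at most $d$ demes of distinct sizes, $20d$ genes suffice for any number of dates. For generic constant rates on a strongly connected migration graph, four genes from a single deme suffice, whatever $d$. In the worst case, the number of genes must grow at least linearly with $d$. As an application, the same conclusions hold for DNA sequences under the infinite sites model.
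\end{abstract}

\section{Introduction}\label{sec:intro}

A gene is carried by an organism, and the organism belongs to a larger unit, such as a species, a local population or an infected host. Two ancestral gene lineages can merge only while they lie in the same unit. The genealogy of a sample of genes is therefore nested in a coarser history, that of the units themselves. DNA sequences record the finer genealogy. What one usually wants to know is the coarser history: how many populations there were, how large they were, when they separated, and how many migrants they exchanged.

When the units are isolated species, the coarser history is a tree and the usual model is the \emph{multispecies coalescent} \cite{RY}. Blancas, Duchamps, Lambert and Siri-J\'egousse \cite{BDLS} encode such a \emph{tree within a tree} by a pair of nested partitions and classify the simple exchangeable Markov models of this kind. They point to the inference of the coarser tree as a main motivation. Later work \cite{BRSS,LS} describes the gene tree produced by a given species process. Here we go in the opposite direction, and we also let genes move between units. This leads to the \emph{structured coalescent} \cite{Not}, which underlies the estimation of migration matrices \cite{BF}, of divergence with gene flow \cite{NW} and of transmission between hosts \cite{DWW}.

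These methods presuppose that different histories produce different genealogies, which is far from clear. Most ancestral populations are never sampled, and such \emph{ghost populations} distort the estimates made for the others \cite{Bee,Sla}. The coalescence time of two genes from a structured population can be reproduced by a single population of varying size \cite{MRGBC}. Even for a single population, the expected frequency spectrum does not determine the size history \cite{MFP}.

The positive results known to us concern special families. For a single population, the frequency spectrum identifies size histories in suitable piecewise defined classes \cite{BS}, and estimation from coalescence times is studied in \cite{KMRR}. Closest to our question, Grusea et al.\ \cite{GRPCBM} show that three genes distinguish the symmetric island model from every unstructured population. Without continuous migration, gene tree topologies identify species trees \cite{ADR} and certain classes of species networks \cite{AABR}; see also \cite{CCCKRR}. These last results do not use branch lengths, so they are not contained in ours.

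We settle the question for dated genealogies. \emph{Two population histories that give the same law to the gene genealogy differ only by the names of their populations.} This holds for any number of ghost populations, for time-dependent sizes and migration rates, and in the presence of arbitrary symmetries.

The difficulty is that a merger shows two lineages to be in the same population only by turning them into one. The following identity gets around this. Take four genes. Let $f(r,r')$ be the density of the event that genes $1,2$ merge at time $r$, genes $3,4$ merge at time $r'$, and no other merger occurs up to time $t+h$. If $c_i(t)$ is the coalescence rate in population $i$, then
\begin{multline}\label{eq:kink}
\lim_{h\downarrow0}\frac{f(t,t+h)+f(t+h,t)-f(t,t)-f(t+h,t+h)}{h}\\
=\sum_i c_i(t)^3\,\mathbb P(\text{at time $t$ the four lineages are distinct and all lie in $i$}).
\end{multline}
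The kink of $f$ along the diagonal thus selects the event that the two surviving lineages share a population, and leaves them distinct for further use. By iterating this operation we can place lineages in unsampled populations and measure the sizes and migration rates that they experience.

Several questions remain open. Our gene mergers are binary, and the multiple mergers allowed in \cite{BDLS} would require a substitute for \eqref{eq:kink}. Our worst-case upper and lower bounds on the number of genes do not match. Finally, the results concern exact laws, and we do not bound the number of independent loci needed to reach a given accuracy.

\paragraph{Organization of the article.}
Section~\ref{sec:statement} presents the results, some examples and the notation. Section~\ref{sec:model} defines the model, develops the operations derived from \eqref{eq:kink} and states the main theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:small} treats two situations where far fewer genes suffice. Section~\ref{sec:lower} contains the lower bounds and the application to sequence data.

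\section{Statement of results and notation}\label{sec:statement}

\subsection{Statement of results and examples}

Time runs backward and is divided into finitely many \emph{epochs}, each with its own finite set of \emph{demes}. A lineage migrates from deme $i$ to deme $j$ at rate $m_{ij}(t)$. Two lineages in deme $i$ merge at rate $c_i(t)$, and we call $1/c_i(t)$ the \emph{size} of the deme. At the start of each epoch, lineages are sent independently to the new demes according to a stochastic matrix, called a \emph{pulse}. These data form a \emph{demography} (Definition~\ref{def:demo}). A demography is \emph{constant} if it has one epoch and constant rates.

We observe where each gene was sampled, which lineages merge, and when. We observe neither the migrations nor the demes in which mergers occur. For demographies with at most $d$ demes at any time, the results are as follows.
\begin{itemize}
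\item Every demography is determined by the law of its genealogy, and so is every finite mixture of demographies (Theorem~\ref{thm:main}). The number of genes needed to tell two demographies apart is bounded in terms of $d$ and the number of epochs alone. For one epoch it is $O(d^4\log d)$.
\item If contemporary demes have distinct sizes, except at finitely many times, then $20d$ genes suffice for any number of epochs (Theorem~\ref{thm:linear}).
\item Among constant demographies, four genes from one deme suffice for almost every choice of rates on a strongly connected migration graph with $d$ vertices (Theorem~\ref{thm:four}).
\item Some constant demographies require at least $d-2$ genes. A linear lower bound persists for symmetric migration on connected graphs (Proposition~\ref{prop:lower}).
\end{itemize}

Here are some examples. Suppose that there is no migration and that each pulse merges some demes. We then have the multispecies coalescent, which includes the nested Kingman coalescent of \cite{BDLS}, started from finitely many species and conditioned on its species tree. Adding migration gives the isolation-with-migration models, and general pulses give admixture graphs. In each case the law of the genealogy determines the coarser tree or graph with all its dates and rates, including the unsampled branches that ancestral lineages can reach.

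Next, compare a demography having two or more demes at some time with a single population of varying size. Theorem~\ref{thm:main} shows that they never have the same genealogies for all sample sizes. So the confusion between structure and size change found in \cite{MRGBC} can always be resolved by sampling more genes.

Finally, let the demes be the vertices of a connected graph, with unit sizes and unit migration rates along the edges. The genealogy of genes sampled at one vertex then determines the graph up to isomorphism.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. Let $A$ be a finite set of lineages and $I$ a set of demes. A \emph{configuration} is an element $z=(z_a)_{a\in A}$ of $I^A$, and a \emph{state} is a signed measure $\mu$ on $I^A$. The point mass at $z$ is $\delta_z$. Kernels act on the right, so that $(\mu U)(z')=\sum_z\mu(z)U(z,z')$. For a function $Q$ of the configuration, $\mu\cdot Q$ is the pointwise product.

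We use the following two functions of a pair of demes, with the convention $m_{ii}=0$:
\[
\kappa_t(i,j)=c_i(t)\1_{\{i=j\}},\qquad g_t(i,j)=c_i(t)^2\,c_j(t)\,m_{ij}(t).
\]
For distinct $a,b\in A$, \emph{merging $b$ into $a$ at time $t$} means applying the kernel
\[
K_{ab}(t)(z,z')=\kappa_t(z_a,z_b)\,\1_{\{z'=z|_{A\setminus\{b\}}\}}.
\]
\emph{Forgetting} $b$ means taking the marginal on $A\setminus\{b\}$. \emph{Duplicating} $a$ means adding a new lineage $u$ and replacing $\mu(z)$ by $\mu(z)\1_{\{z_u=z_a\}}$. We omit the time argument when it is clear.

\section{Structured coalescents}\label{sec:model}

Fix a finite nonempty set $X$ of sampling locations.

\begin{definition}\label{def:demo}
A \emph{demography} on $X$ consists of dates $0=\tau_0<\tau_1<\dots<\tau_E=\infty$ and, for each epoch $e\in[E]$, of
\begin{enumerate}[i)]
\item a finite set $I_e$ of demes and a stochastic matrix $P_e$ from $I_{e-1}$ to $I_e$, where $I_0=X$;
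\item locally Lipschitz functions $c_i>0$ and continuous functions $m_{ij}\ge0$ on $[\tau_{e-1},\tau_e]\cap\R$, for $i,j\in I_e$, $i\ne j$.
\end{enumerate}
A single lineage starts in $X$, moves according to $P_e$ at time $\tau_{e-1}$, and jumps at the rates $m_{ij}(t)$ during $(\tau_{e-1},\tau_e)$. We require that
\begin{enumerate}[i),start=3]
\item for all $i\in I_e$ and $t\in(\tau_{e-1},\tau_e)$, there is $x\in X$ such that a lineage started at $x$ is in $i$ at time $t$ with positive probability.
\end{enumerate}
\end{definition}

Condition \textit{iii)} only discards demes that no ancestral lineage can occupy, about which nothing can be learned. Note that $P_1$ is among the unknowns, so a sampling location may itself be a mixture of demes.

By inserting identity pulses, finitely many demographies can be written with the same dates. Two demographies so written are \emph{isomorphic} if there are bijections $I_e\to I'_e$, equal to the identity for $e=0$, that preserve all the $P_e$, $c_i$ and $m_{ij}$.

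Positions at time $\tau_e$ are taken after the pulse. We write $\tau_e-$ for the instant before it, so that genes are sampled at time $0-$. Times not of the form $\tau_e-$ are called \emph{ordinary}.

In the structured coalescent, lineages move independently. Each pair $\{a,b\}$ merges at rate $\kappa_t(z_a,z_b)$ into a single lineage, which continues from the same deme. The \emph{genealogy} is the resulting path of partitions of $A$. We denote by $\bP_{t,z}$ its law when the lineages start from $z$ at time $t$, the partition being made of singletons until then. These laws are consistent under restriction to subsets of $A$. The observable attached to a demography $D$ and a sample size $n$ is
\[
\bP^D_n=(\bP_{0-,x})_{x\in X^n}.
\]

Let $U(s,t)(z,z')$ be the probability of going from $z$ at time $s$ to $z'$ at time $t$ without any merger. If $(Z_a)_{a\in A}$ are independent single lineages started from $z$ at time $s$, then
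\begin{equation}\label{eq:FK}
U(s,t)(z,z')=\E\Big[\exp\Big(-\int_s^t\sum_{\{a,b\}\subset A}\kappa_r(Z_a(r),Z_b(r))\,dr\Big);\ Z(t)=z'\Big].
\end{equation}
In particular, if $p_{s,t}$ is the transition matrix of a single lineage,
\begin{equation}\label{eq:prod}
U(s,t)(z,z')=(1+O(t-s))\prod_{a\in A}p_{s,t}(z_a,z'_a),
\end{equation}
uniformly in $z,z'$ and in bounded $s,t$. Within an epoch, $U(s,t)$ is the fundamental matrix of a linear differential equation, so it is invertible.

\begin{definition}
A state $\mu$ is \emph{null at time $t$} if $\sum_z\mu(z)\bP_{t,z}=0$.
\end{definition}

Null states form a vector space, and each of them has total mass zero. This space is the analog of the unobservable subspace in the theory of hidden Markov chains \cite{BK,IAK}. The next three lemmas give operations that preserve it.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[i)]
\item If $\mu$ is null at $s$ and $t\ge s$, then $\mu U(s,t)$ is null at $t$.
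\item Let $t$ be ordinary. If $\mu_j$ is null at $t_j\ge t$, with $t_j\to t$ and $\mu_j\to\mu$, then $\mu$ is null at $t$.
\item If $\mu$ is null at an ordinary time $t$, so is $\mu K_{ab}(t)$.
\item Forgetting a lineage preserves nullity.
\end{enumerate}
\end{lemma}

\begin{proof}
For \textit{i)}, restrict the measure $\sum_z\mu(z)\bP_{s,z}$ to the event that no merger occurs up to time $t$, and apply the Markov property. For \textit{ii)}, a jump or a merger occurs in $(t,t+h]$ with probability $O(h)$, so $\bP_{t+h,z}\to\bP_{t,z}$ in total variation. For \textit{iii)}, restrict to the event that the only merger in $(t,t+h]$ is that of $a$ and $b$, and regard the subsequent path as a genealogy of $A\setminus\{b\}$. This gives a state $h\mu K_{ab}(t)+o(h)$ that is null at $t+h$. Divide by $h$ and use \textit{ii)}. Finally, \textit{iv)} follows from consistency under restriction.
\end{proof}

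The general form of \eqref{eq:kink} is the following.

\begin{lemma}[Colocation]\label{lem:coloc}
Let $a,b,a',b'$ be distinct lineages. If $\mu$ is null at an ordinary time $t$, so is
\[
(\mu K_{ab}K_{a'b'})\cdot\kappa_t(z_a,z_{a'}).
\]
\end{lemma}

\begin{proof}
Take $h$ so small that there is no pulse in $(t,t+h]$. For $r,r'\in\{t,t+h\}$, let $V(r,r')$ be the following kernel: evolve from $t$ to $t+h$ by $U$, merge $b$ into $a$ at time $r$, and merge $b'$ into $a'$ at time $r'$. By Lemma~\ref{lem:basic}, $\mu V(r,r')$ is null at $t+h$.

Put $A'=A\setminus\{b,b'\}$. With independent lineages as in \eqref{eq:FK}, write $\kappa_{uv}(s)=\kappa_s(Z_u(s),Z_v(s))$ and
\begin{gather*}
\alpha(r)=\kappa_{ab}(r)\exp\Big(-\int_t^r\sum_{u\in A'}\kappa_{bu}\Big),\qquad
\beta(r)=\kappa_{a'b'}(r)\exp\Big(-\int_t^r\sum_{u\in A'}\kappa_{b'u}\Big),\\
H=\int_t^{t+h}\sum_{\{u,v\}\subset A'}\kappa_{uv}.
\end{gather*}
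Then
\[
V(r,r')(z,z')=\E\Big[e^{-H}\alpha(r)\beta(r')\,e^{-\int_t^{r\wedge r'}\kappa_{bb'}};\ Z(t+h)|_{A'}=z'\Big].
\]
The last exponential equals $1$ unless $r=r'=t+h$. In the combination
\begin{equation}\label{eq:comb}
V(t,t+h)+V(t+h,t)-V(t,t)-V(t+h,t+h),
\end{equation}
the integrand is therefore $e^{-H}$ times
\[
\alpha(t+h)\beta(t+h)\Big(1-e^{-\int_t^{t+h}\kappa_{bb'}}\Big)
-\big(\alpha(t+h)-\alpha(t)\big)\big(\beta(t+h)-\beta(t)\big).
\]
Since the $c_i$ are locally Lipschitz,
\[
|\alpha(t+h)-\alpha(t)|\le C\big(h+\1_{\{Z_a\text{ or }Z_b\text{ jumps in }(t,t+h]\}}\big).
\]
The same bound holds for $\beta$ with $a',b'$ in place of $a,b$. The two indicators are independent and have mean $O(h)$, so the product of increments contributes $O(h^2)$. The first term is at most $Ch$. When no lineage jumps, it equals
\[
h\,\kappa_t(z_a,z_b)\,\kappa_t(z_{a'},z_{b'})\,\kappa_t(z_b,z_{b'})+o(h),
\]
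and in this product the last factor may be replaced by $\kappa_t(z_a,z_{a'})$. Apply \eqref{eq:comb} to $\mu$, divide by $h$ and use Lemma~\ref{lem:basic}~\textit{ii)}.
\end{proof}

We now single out some lineages, called \emph{probes}. Each probe $a$ receives a set $F_a$ of \emph{spares}. The sets $F_a$ are disjoint and contain no probe, and there may be further lineages that are neither probes nor spares. Merging every spare into its probe at time $t$ gives the state
\[
(\mu K_F)(z)=\mu(\bar z)\prod_a c_{z_a}(t)^{|F_a|},
\]
where $\bar z$ extends $z$ by placing each spare in the deme of its probe. For distinct probes $a,b$ we assign the following costs.
\begin{center}
\begin{tabular}{lcc}
 & spares of $a$ & spares of $b$\\ \hline
a factor $\kappa_t(z_a,z_b)$ & 1 & 1\\
a duplication of $a$ & 3 & 0\\
a factor $c_{z_a}(t)$ & 3 & 0\\
a factor $g_t(z_a,z_b)$ & 9 & 2
\end{tabular}
\end{center}

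\begin{lemma}[Probing]\label{lem:probe}
Let $\mu$ be null at an ordinary time $t$. Choose a polynomial $Q$ in the above factors and a list of duplications. Suppose that each monomial of $Q$, together with the duplications, costs at most $|F_a|$ spares of each probe $a$. Then the state obtained from $(\mu K_F)\cdot Q$ by performing the duplications is null at $t$.
\end{lemma}

\begin{proof}
Multiplications and duplications commute with the merging of further spares. Unused spares can be merged by Lemma~\ref{lem:basic}~\textit{iii)}. By linearity, it is therefore enough to treat each line of the table with exactly the stated number of spares.

The first line is Lemma~\ref{lem:coloc}. For the second, let $F_a=\{u,u',u''\}$. By Lemma~\ref{lem:coloc}, the state
\[
(\mu K_{au'}K_{uu''})\cdot\kappa_t(z_a,z_u)=(\mu K_F)\,\1_{\{z_u=z_a\}}
\]
is null, so $u$ has become a duplicate of $a$. Merging $u$ into $a$ now gives $(\mu K_F)\cdot c_{z_a}$, which is the third line. It follows that three spares of $a$ and one of $b$ pay for the factor
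\begin{equation}\label{eq:Delta}
\Delta(z_a,z_b)=c_{z_a}-\kappa(z_a,z_b)=c_{z_a}\1_{\{z_a\ne z_b\}}.
\end{equation}

For the last line, first multiply by $\Delta(z_a,z_b)$ and create a duplicate $u$ of $a$. The resulting null state is supported on $\{z_u=z_a\neq z_b\}$. Apply $U(t,t+h)$. At time $t+h$, merge $u$ into $b$, and multiply once more by $\Delta(z_a,z_b)$ using the remaining spares. The result is null at $t+h$.

A trajectory contributes only if $Z_u=Z_b\ne Z_a$ at time $t+h$. This is impossible without a jump. With exactly one jump, it happens only when $u$ moves from $z_a$ to $z_b$, which has probability $h\,m_{z_az_b}(t)+o(h)$. Two or more jumps have probability $O(h^2)$. Dividing by $h$ and using Lemma~\ref{lem:basic}~\textit{ii)}, we find that
\[
(\mu K_F)\cdot\Delta(z_a,z_b)^2\,c_{z_b}\,m_{z_az_b}=(\mu K_F)\cdot g_t(z_a,z_b)
\]
is null at $t$.
\end{proof}

With these tools in hand, we state the main theorem.

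\begin{theorem}\label{thm:main}
Let $D^1,\dots,D^N$, $N\ge2$, be pairwise non-isomorphic demographies on $X$. Write them with the same dates, and suppose that there are $E$ epochs and at most $d$ demes per epoch in each demography. If
\[
n\ \ge\ 20\,N d^2\,(3d)^E\,\big\lceil\log_2\big(N(d!)^E\big)\big\rceil,
\]
then $\bP^{D^1}_n,\dots,\bP^{D^N}_n$ are linearly independent.

In particular, two demographies $D,D'$ satisfy $\bP^D_n=\bP^{D'}_n$ for all $n$ if and only if they are isomorphic.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $v=Nd^2$ and $B=\lceil\log_2(N(d!)^E)\rceil$. Suppose that $\sum_\ell\lambda_\ell\bP_n^{D^\ell}=0$ with coefficients not all zero, and discard the demographies with $\lambda_\ell=0$. We regard the disjoint union of the $D^\ell$ as one demography, with no movement between its components, and we work with its null states.

The plan is to move backward through the epochs while discarding labellings of the demes, until all the remaining labellings describe the same history. We will use a standard halving argument.

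\begin{lemma}\label{lem:halve}
Let $\Theta$ be a finite nonempty set, and consider a family of real functions on $\Theta$, each taking at most $v$ values. There is a nonempty subset on which all these functions are constant, and whose indicator is a product of at most $v\log_2|\Theta|$ factors, each affine in one of the functions.
\end{lemma}

\begin{proof}
As long as some function is not constant on the current set, pass to its smallest nonempty level set. This divides the cardinality by at least two. On the current set, the indicator of that level set is a Lagrange polynomial of degree less than $v$ in the function. Multiply these polynomials together.
\end{proof}

A \emph{chart up to epoch $e$} is a tuple $\theta=(\ell,\sigma_0,\dots,\sigma_e)$, where each $\sigma_j:[k_j]\to I^\ell_j$ is a bijection and $\sigma_0$ is an enumeration of $X$ fixed once and for all. We call the elements of $[k_j]$ \emph{labels}. For each $e$ there are at most $2^B$ charts.

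Let $t$ belong to epoch $e$, or let $t=\tau_e-$. A \emph{relation of size $n$ at time $t$} is a nonempty set $\Theta$ of charts up to epoch $e$, all with the same $k_0,\dots,k_e$, together with nonzero weights $w_\theta$ having the sign of $\lambda_\ell$, such that
\begin{equation}\label{eq:relation}
\mu_y:=\sum_{\theta\in\Theta}w_\theta\,\delta_{\sigma_e\circ y}
\quad\text{is null at $t$ for every }y\in[k_e]^n.
\end{equation}
Here and below, $\ell$ and $\sigma_j$ denote the components of $\theta$. By Lemma~\ref{lem:basic}~\textit{iv)}, a relation of size $n$ is also a relation of any smaller size. Our assumption provides a relation at time $0-$.

The first step carries a relation across a pulse. It produces samples from every deme of the new epoch, even from those that lineages reach only by later migration.

\begin{lemma}\label{lem:pulse}
Let $\tau=\tau_{e-1}$, and let $\Theta$ be a relation of size $d(3n+3d+1)+vB$ at time $\tau-$. Then there is a relation of size $n$ at time $\tau$ whose charts extend charts of $\Theta$, and on which all the functions
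\[
q_{xa}(\theta)=c_{\sigma_e(a)}(\tau)\,P_e\big(\sigma_{e-1}(x),\sigma_e(a)\big),
\qquad x\in[k_{e-1}],\ a\in[k_e],
\]
are constant.
\end{lemma}

\begin{proof}
Let $k$ be the largest value of $|I^\ell_e|$ among the demographies occurring in $\Theta$. Let $\Theta^+$ be the set of all extensions of charts of $\Theta$ by a bijection $\sigma_e:[k]\to I^\ell_e$. An extension inherits the weight of the chart that it extends. Fix $y\in[k]^n$ and a monomial $Q=\prod_{s=1}^r q_{x_sa_s}$ with $0\le r\le vB$.

Take probes $1,\dots,k$, each with $f=3n+3d$ spares, and $r$ further lineages $u_1,\dots,u_r$. The size of $\Theta$ allows this many lineages. In \eqref{eq:relation}, give $u_s$ the label $x_s$, and average over all choices of labels for the probes and spares. Then apply $U(\tau-,\tau+\eps)$. By \eqref{eq:prod}, we obtain a null state $\sum_{\theta\in\Theta}w_\theta\nu_\theta$ at time $\tau+\eps$, where $\nu_\theta$ is carried by the configurations of $D^\ell$ and
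\[
\nu_\theta(z)=(1+O(\eps))\prod_{u\text{ probe or spare}}\bar p_\eps(z_u)\ \prod_{s=1}^r p_\eps\big(\sigma_{e-1}(x_s),z_{u_s}\big).
\]
Here $p_\eps=p_{\tau-,\tau+\eps}$, and $\bar p_\eps(j)$ is the average of $p_\eps(i,j)$ over $i\in I^\ell_{e-1}$. It is positive for every $j\in I_e^\ell$ by Definition~\ref{def:demo}~\textit{iii)}.

At time $\tau+\eps$, merge each $u_s$ into the probe $a_s$. Next apply Lemma~\ref{lem:probe} with the polynomial $\prod_{a<b}\Delta(z_a,z_b)$, where $\Delta$ is given by \eqref{eq:Delta}, and with one duplication of the probe $y_j$ for each $j\in[n]$. This costs at most $3(k-1)+3n\le f$ spares of each probe. Finally, forget the probes.

The polynomial vanishes unless the $k$ probes occupy distinct demes. By the choice of $k$, their positions then form a bijection $\sigma_e:[k]\to I^\ell_e$. Since $p_\eps\to P_e$, the resulting null state is
\[
\sum_{\theta\in\Theta^+}w_\theta\,W_\theta(\eps)\,\big(Q(\theta)+o(1)\big)\,\delta_{\sigma_e\circ y},
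\]
where
\[
W_\theta(\eps)=\prod_{a=1}^k\bar p_\eps(\sigma_e(a))^{f+1}\,c_{\sigma_e(a)}(\tau+\eps)^{f+k-a}>0.
\]
The numbers $W_\theta(\eps)$ may tend to zero at different speeds, but they depend neither on $y$ nor on $Q$. Choose a sequence $\eps\to0$ along which every ratio $W_\theta(\eps)/\max_{\theta'}W_{\theta'}(\eps)$ has a limit $\rho_\theta$. At least one of these limits equals $1$. By Lemma~\ref{lem:basic}~\textit{ii)},
\[
\sum_{\theta\in\Theta^+:\ \rho_\theta>0}w_\theta\,\rho_\theta\,Q(\theta)\,\delta_{\sigma_e\circ y}
\]
is null at $\tau$. By linearity this holds for every polynomial $Q$ of degree at most $vB$ in the $q_{xa}$.

Each $q_{xa}$ takes at most $v$ values. Indeed, it depends only on $\ell$ and two demes when $e>1$, and on $\ell$ and one deme when $e=1$. We conclude by taking for $Q$ the indicator given by Lemma~\ref{lem:halve} on the set $\{\rho_\theta>0\}$.
\end{proof}

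The second step carries a relation through an epoch.

\begin{lemma}\label{lem:epoch}
Let $\Theta$ be a relation of size $n+11vB$ at time $\tau_{e-1}$. Then $\Theta$ has a nonempty subset on which the functions $c_{\sigma_e(a)}$ and $m_{\sigma_e(a)\sigma_e(b)}$, over the whole of epoch $e$, do not depend on the chart. With suitable weights, this subset is a relation of size $n$ at time $\tau_e-$ if $e<E$, and at some finite time if $e=E$.
\end{lemma}

\begin{proof}
Call $c_{\sigma_e(a)}(s)$ and $g_s(\sigma_e(a),\sigma_e(b))$, for labels $a$ and $b\ne a$, the \emph{coefficients} of a chart at time $s$. They determine its migration rates. Suppose that we have a relation $\Theta$ at a time $t$ of epoch $e$, and that its charts have the same coefficients on $[\tau_{e-1},t)$. This is the case initially, with $t=\tau_{e-1}$. Let $t^*$ be the infimum of the times in $[t,\tau_e)$ at which two charts have different coefficients, and let $t^*=\tau_e-$ if there is no such time. If there is no such time and $e=E$, we are done.

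Otherwise, the kernel $U(t,t^*)$, read in labels, is the same invertible matrix $\widetilde U$ for all charts. Since
\[
\mu_yU(t,t^*)=\sum_{y'}\widetilde U(y,y')\,\mu_{y'},
\]
each $\mu_y$ is null at $t^*$. The relation thus holds at $t^*$, with no loss of size. If $t^*=\tau_e-$, we are done.

In the remaining case, choose times $t_j\ge t^*$, with $t_j\to t^*$, at which the charts do not all agree. After passing to a subsequence, we can fix a coefficient and a nonempty set $\Theta'\subset\Theta$, with $|\Theta'|\le|\Theta|/2$, that is a level set of this coefficient at every time $t_j$. Suppose that the coefficient is $g(\sigma_e(a),\sigma_e(b))$. The case of $c_{\sigma_e(a)}$ is identical and uses fewer lineages.

The function $g_{t_j}$ takes at most $v$ values on the set of \emph{all} pairs of demes. Let $Q_j$ be the polynomial of least degree that equals $1$ at the value defining $\Theta'$ and $0$ at the other values. Its degree is less than $v$. Its coefficients may be unbounded in $j$, but $Q_j\circ g_{t_j}$ takes only the values $0$ and $1$.

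In \eqref{eq:relation} at time $t^*$, place a probe with $9(v-1)$ spares at the label $a$, and a probe with $2(v-1)$ spares at the label $b$. Give arbitrary labels $y$ to the other lineages. Apply $U(t^*,t_j)$, multiply by $Q_j\circ g_{t_j}$ using Lemma~\ref{lem:probe}, and forget the probes. The result is null at $t_j$. The kernel $U(t^*,t_j)$ tends to the identity and the multiplier is bounded, so these states converge to
\[
\sum_{\theta\in\Theta'}w_\theta\,c_{\sigma_e(a)}(t^*)^{9(v-1)}\,c_{\sigma_e(b)}(t^*)^{2(v-1)}\,\delta_{\sigma_e\circ y}.
\]
By Lemma~\ref{lem:basic}~\textit{ii)}, $\Theta'$ is a relation at time $t^*$, and the size has dropped by at most $11v$. We start again from $\Theta'$ and $t^*$. Each such step at least halves the number of charts, so there are at most $B$ of them.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. For $0\le e\le E$, set
\[
n_e=19vB(3d)^{E-e}-18vB.
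\]
Then $n_0$ is at most the sample size in the theorem, and $n_E\ge1$. Since $3d^2+d\le2v$,
\[
d\big(3(n_e+11vB)+3d+1\big)+vB\ \le\ 3d\,n_e+36\,dvB\ \le\ n_{e-1}.
\]
Starting from the relation of size $n_0$ at time $0-$, we may therefore apply Lemmas~\ref{lem:pulse} and~\ref{lem:epoch} for $e=1,\dots,E$ in turn.

We end with a relation whose charts have the same sizes and migration rates in every epoch. They also have the same values $q_{xa}$ at every pulse, hence the same pulse matrices. The demographies that they chart are thus isomorphic, so all the charts have the same index $\ell$. All the weights then have the sign of $\lambda_\ell$. This is impossible, because a null state has total mass zero. \qed

\begin{remark}
Suppose that in every $D^\ell$ the pulses $P_2,\dots,P_E$ are surjective maps, as for a species tree with migration. Then $O(dEvB)$ genes suffice, which is polynomial in $N$, $d$ and $E$. Indeed, Lemma~\ref{lem:pulse} is needed only for $e=1$. At a later pulse, place a probe with its spares at each label and apply the pulse. Use Lemmas~\ref{lem:halve} and~\ref{lem:probe} to pass to a set of charts on which all the factors $\kappa(z_a,z_b)$ are constant. This takes at most $d+2vB$ lineages. The pulse then groups the labels in the same way for all remaining charts, and we extend the charts by choosing one label in each group.
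\end{remark}

\section{Smaller samples}\label{sec:small}

Most of the lineages above serve to match the demes of one epoch with those of the next. When a deme can be recognized by its size, each time can be treated separately.

\begin{theorem}\label{thm:linear}
Let $D,D'$ be demographies on $X$ with at most $d$ demes per epoch. Suppose that, except at finitely many times, the contemporary demes of $D$ have pairwise distinct sizes. If $\bP^D_{20d}=\bP^{D'}_{20d}$, then $D$ and $D'$ are isomorphic.
\end{theorem}

\begin{proof}
Choose common dates that include the exceptional times, and work in the disjoint union of $D$ and $D'$.

\emph{Sizes and migration rates.} Fix $t\in(\tau_{e-1},\tau_e)$. Sample up to $20d$ genes at independent uniform locations and apply $U(0-,t)$. This gives a null state $\nu-\nu'$, where $\nu$ and $\nu'$ are positive on all configurations of $D$ and $D'$ respectively. Apply Lemma~\ref{lem:probe} with two probes $a,b$ and take the total mass. We get
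\[
\sum_{z\in I_e^2}W(z)Q(z)=\sum_{z\in (I'_e)^2}W'(z)Q(z)
\]
with positive weights $W,W'$. Consequently, if $Q$ vanishes on one side and does not change sign on the other, then it vanishes on both.

For each value $\gamma$ taken by $c_i(t)$ on $I_e\sqcup I'_e$, let $\chi_\gamma$ be a polynomial of degree less than $2d$ that equals $1$ at $\gamma$ and $0$ at the other values. The choice $Q=\chi_\gamma(c_{z_a})$ shows that $D$ and $D'$ have the same set of sizes at time $t$. The choice
\[
Q=\chi_\gamma(c_{z_a})\,\chi_\gamma(c_{z_b})\,\Delta(z_a,z_b)
\]
shows that no two demes of $D'$ have the same size. Hence there is a unique bijection $I_e\to I'_e$ that preserves the sizes at time $t$. For $i\ne j$ in $I_e$, the polynomial
\[
Q=\chi_{c_i(t)}(c_{z_a})\,\chi_{c_j(t)}(c_{z_b})\,\big(g_t(z_a,z_b)-g_t(i,j)\big)
\]
vanishes on $I_e^2$, and on $(I'_e)^2$ except possibly at one point. So the bijection also preserves the migration rates. These choices use at most $12d+7$ lineages. By continuity the bijection is locally constant in $t$, hence constant on the epoch. We use it to identify $I'_e$ with $I_e$.

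\emph{Pulses.} Fix $\tau=\tau_{e-1}$, $i\in I_{e-1}$ and $j,j'\in I_e$. Take three probes $o,a,b$, each with $3(2d-1)$ spares, which makes $18d-6$ lineages. If $e>1$, sample all of them at uniform locations, and multiply by $\chi_{c_i(\tau-\eps)}(c_{z_o})$ at time $\tau-\eps$. If $e=1$, omit the spares of $o$, sample $o$ at $i$ and sample the others at uniform locations. In both cases we obtain a null state
\[
\delta_i\otimes\eta-\delta_i\otimes\eta',
\]
where the first factor is the position of $o$, and $\eta,\eta'$ are positive on all configurations of the other lineages in $D,D'$ respectively.

Carry this state to time $\tau+\eps$, and let $p_\eps,p'_\eps$ be the transition matrices of a single lineage over this interval. Multiply by the polynomials $\chi$ that select $z_a=j$ and $z_b=j'$. Merge $o$ into $a$, or alternatively into $b$, and take the total mass. By \eqref{eq:prod},
\[
W_\eps\,p_\eps(i,h)=(1+O(\eps))\,W'_\eps\,p'_\eps(i,h),\qquad h\in\{j,j'\}.
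\]
The factors $W_\eps,W'_\eps$ collect the contribution of the lineages other than $o$. They do not depend on $h$, and they are positive by Definition~\ref{def:demo}~\textit{iii)}. Cross-multiplying and letting $\eps\to0$ gives
\[
P_e(i,j)P'_e(i,j')=P'_e(i,j)P_e(i,j').
\]
Summing over $j'$ yields $P_e(i,j)=P'_e(i,j)$.
\end{proof}

For constant rates, the time evolution itself generically supplies enough null states, and one application of Lemma~\ref{lem:coloc} is sufficient.

\begin{theorem}\label{thm:four}
Fix a strongly connected directed graph on $[d]$, and a matrix $P_1$ that sends some location $x_0\in X$ to deme $1$ with probability one. Let $D$ be the constant demography with rates $c_i>0$, with $m_{ij}>0$ on the edges of the graph, and with $m_{ij}=0$ elsewhere. For all rates outside the zero set of a nonzero polynomial, the following holds. If $D'$ is any constant demography with at most $d$ demes and $\bP_4^{D'}=\bP_4^D$, then $D'$ is isomorphic to $D$.
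\end{theorem}

\begin{proof}
Write $U(s,t)=e^{(t-s)L_k}$ for $k$ lineages. Call a state or a function \emph{symmetric} if it is invariant under permutations of the lineages. We first assume that $D$ has the following properties.
\begin{enumerate}[label=\textbf{(G\arabic*)},leftmargin=*]
\item The $c_i$ are distinct.
\item The states $\delta_1^{\otimes4}L_4^r$, $r\ge0$, span the symmetric states of four lineages.
\item The functions $L_2^r\kappa$, $r\ge0$, span the symmetric functions of two lineages.
\end{enumerate}

\emph{Identification.} We write a state of the disjoint union as a pair. Since all rates are constant, nullity does not depend on time. Let $S,S'$ be the spaces of symmetric states of two lineages in $D,D'$. Let $\Phi,\Phi'$ be the maps $\mu\mapsto\sum_z\mu(z)\bP_{0,z}$ on these spaces. Under $\Phi\mu$ the merger time has density $\mu e^{tL_2}\kappa$, so $\Phi$ is injective by (G3).

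Sample four genes at $x_0$. By (G2) and Lemma~\ref{lem:basic}~\textit{i)}, every symmetric state $\rho$ of $D$ is part of a null pair $(\rho,-\rho')$ with $\rho'$ symmetric. Since
\[
(\rho K_{12}K_{34})(i,j)=c_ic_j\,\rho(i,i,j,j),
\]
every $\mu\in S$ has the form $\rho K_{12}K_{34}$. Put $\mu'=\rho'K_{12}K_{34}\in S'$. Lemmas~\ref{lem:basic} and~\ref{lem:coloc} give
\[
\Phi\mu=\Phi'\mu',\qquad \Phi(\mu\cdot\kappa)=\Phi'(\mu'\cdot\kappa).
\]
As $\dim S'\le\dim S$, the first identity forces $D'$ to have $d$ demes and $\Phi'$ to be injective. It also shows that $T=(\Phi')^{-1}\Phi$ is an isomorphism from $S$ to $S'$. This map preserves total mass. It intertwines $L_2$ and $L'_2$ by Lemma~\ref{lem:basic}~\textit{i)}, and it commutes with multiplication by $\kappa$ by the second identity.

Multiplication by $\kappa$ has the eigenvectors $\delta_{(i,i)}$, with eigenvalues $c_i$, and its kernel consists of the states that vanish on the diagonal. By (G1) we can therefore number the demes of $D'$ so that $c'_i=c_i$ and $T\delta_{(i,i)}=\delta_{(i,i)}$. Since $T$ also preserves the kernel, $(T\mu)(j,j)=\mu(j,j)$ for all $\mu$ and $j$. For $i\ne j$ we have
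\[
(\delta_{(i,i)}L_2^2)(j,j)=2m_{ij}^2,
\]
so $m'_{ij}=m_{ij}$. Finally, $T$ maps $P_1(x,\cdot)^{\otimes2}$ to $P'_1(x,\cdot)^{\otimes2}$ for each $x\in X$. Comparing diagonals gives $P'_1=P_1$.

\emph{Genericity.} Each of (G1)--(G3) says that a polynomial in the rates does not vanish. For (G2) and (G3), this polynomial is the determinant of the first iterates. It is enough to find, for each polynomial, one point at which it is nonzero, and some rates may be zero at that point. The case of (G1) is clear. Let $M$ be the generator of a single lineage.

First keep only the edges of a spanning tree directed toward deme $1$. Give the demes $2,\dots,d$ rationally independent exit rates $r_2,\dots,r_d$, and put $r_1=0$. The eigenvalues of $M$ are the $-r_i$. Hence, when $c=0$, both $L_2$ and $L_4$ have simple spectrum on symmetric states. The left eigenvector $\xi_i$ of $M$ for $-r_i$ is supported on the path from $i$ to $1$. Along each edge $j\to j'$ of this path,
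\[
\xi_i(j')(r_{j'}-r_i)=\xi_i(j)\,r_j,
\]
so $\xi_i(1)\ne0$. We can thus choose $c$ so that $\sum_jc_j\xi_i(j)\xi_{i'}(j)\ne0$ for all $i,i'$. Then $\kappa$ is a cyclic vector for $M\otimes\mathrm{Id}+\mathrm{Id}\otimes M$ on symmetric functions. Replacing $c$ by $\eps c$ multiplies $\kappa$ by $\eps$ and makes $L_2$ a small perturbation of this operator. So (G3) holds for small $\eps>0$.

Next we find rates for which $\delta_1$ is a cyclic vector of $M$. Number the demes so that each $j$ can be reached from $1$ by a path inside $[j]$. Take positive rates on all edges, multiply row $j$ of the generator by a factor $s_j$, and let $M_j$ be its upper left $j\times j$ block. We choose $s_1,s_2,\ldots>0$ inductively so that $M_j$ has simple spectrum and no right eigenvector vanishing at $1$. For $j=1$ there is nothing to do. For $j>1$, the block $M_{j-1}$ is invertible by strong connectivity. If $s_j=0$, the eigenvectors of $M_j$ are those of $M_{j-1}$, extended by $0$, and one more for the eigenvalue $0$. The latter is the probability that the first deme visited outside $[j-1]$ is $j$, as a function of the starting point, and it is positive at $1$. Both properties persist for small $s_j>0$. At $j=d$ they say that $\delta_1$ is cyclic.

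It follows that for generic migration rates and $c=0$, the vector $\delta_1$ is cyclic for $M$, and $L_4$ has simple spectrum on symmetric states. Then $\delta_1^{\otimes4}$ has a nonzero component along every symmetrized product of four left eigenvectors of $M$. This is (G2).
\end{proof}

\section{Lower bounds -- Sequence data}\label{sec:lower}

No fixed number of genes works for all demographies, even constant ones. In particular, the exceptional set in Theorem~\ref{thm:four} cannot be removed.

\begin{proposition}\label{prop:lower}
Consider constant demographies in which all genes are sampled from one deme.
\begin{enumerate}[i)]
\item For each $d\ge5$, there are non-isomorphic $D,D'$ with $d$ demes and $\bP^D_{d-3}=\bP^{D'}_{d-3}$.
\item There is a constant $C$ such that, for each $n$, there are non-isomorphic $D,D'$ with at most $Cn$ demes and $\bP^D_n=\bP^{D'}_n$, in which migration occurs at rate $1$ along the edges of a connected undirected graph.
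\end{enumerate}
\end{proposition}

\begin{proof}
The genealogy can be built from independent lineages $Z_1,\dots,Z_n$ by letting each block follow its least element. Its law therefore depends only on the law of the process $(\kappa(Z_a,Z_b))_{a<b}$.

\textbf{\textit{i)}} Put $q=d-2$ and take demes $0,1,\dots,q+1$, all of size $1$. Sample from deme $0$. For $j\in[q]$, let $m_{0j}=p_j$ and $m_{j,q+1}=1$, where $p$ is a probability vector with distinct positive entries. All other migration rates are zero. Each lineage visits exactly one intermediate deme, chosen according to $p$ independently of its jump times. The process $(\kappa(Z_a,Z_b))$ depends on these choices only through the partition of $[n]$ that they induce. The law of this partition is determined by the power sums $\sum_jp_j^r$ with $r\le n$.

Now perturb the constant term of $\prod_j(x-p_j)$ slightly. The roots remain real and positive, and their first $q-1$ power sums are unchanged. They define a non-isomorphic demography with the same law for $q-1=d-3$ genes.

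\textbf{\textit{ii)}} We use the theorem of Cai, F\"urer and Immerman \cite{CFI}: for each $k$ there are two non-isomorphic vertex-coloured graphs with $O(k)$ vertices that satisfy the same first-order sentences with counting quantifiers and at most $k$ variables. Take $k=n+1$. To each graph add a vertex $o$ of a new colour, joined to all other vertices. Sample from $o$, and let $c_i$ be an injective function of the colour of $i$. The two demographies are not isomorphic.

Define the \emph{type} of a configuration of $n$ lineages as the set of lineages at $o$, together with the set of $k$-variable formulas satisfied in the original graph by the positions of the others. The two graphs have finitely many configurations, so given the set of lineages at $o$, each type is singled out by one formula. With the variable that is left over, one can count the neighbours $w$ of $z_a$ for which moving $a$ to $w$ produces a prescribed type. When $z_a=o$, the count runs over all original vertices. The type obtained by moving $a$ to $o$ is determined by the current type. Hence the type of $(Z_1,\dots,Z_n)$ is a Markov chain, with the same rates and the same initial value in both demographies. The type determines all the $\kappa(Z_a,Z_b)$, and the claim follows.
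\end{proof}

We end by showing that the genealogy need not be observed directly. In the \emph{infinite sites model}, mutations fall on the branches at a known rate $u>0$, each at a new site of a non-recombining locus. A mutation splits the sample into the genes that carry it and the others. We do not assume that the ancestral allele is known. The data are thus the numbers $Y_\beta$ of sites inducing each bipartition $\beta$ of $[n]$.

\begin{proposition}\label{prop:seq}
For demographies in which every sample almost surely has a common ancestor, Theorems~\ref{thm:main}, \ref{thm:linear} and~\ref{thm:four} remain true, with the same sample sizes, when the law of the genealogy is replaced by the law of $(Y_\beta)$.
\end{proposition}

\begin{proof}
Let $\ell_\beta$ be the sum, over the two parts of $\beta$, of the time during which that part is a block of the genealogy. Given the genealogy, the $Y_\beta$ are independent Poisson variables with means $u\ell_\beta$. For $s_\beta\in(0,1)$,
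\[
\E\Big[\prod_\beta(1-s_\beta)^{Y_\beta}\Big]=\E\Big[\exp\Big(-u\sum_\beta s_\beta\ell_\beta\Big)\Big].
\]
A finite signed measure on the nonnegative orthant is determined by its Laplace transform on an open set. Moreover, $(\ell_\beta)$ determines the genealogy, since the coalescence time of $a$ and $b$ is half the sum of the $\ell_\beta$ over the bipartitions that separate them. The linear map sending a finite signed measure on genealogies to the induced measure on $(Y_\beta)$ is therefore injective.
\end{proof}

\end{document}
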